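\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{main}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{ques*}{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vz}{\mathsf{z}}

\begin{document}

\title{Sharp logarithmic laws for unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two sharp conditions on a Teichm\"uller geodesic which force the translation flow to be uniquely ergodic. In every genus, flat lower bounds $t^{-\alpha}$ for non-separating curves and $\exp(-t^{\beta})$ for separating curves suffice exactly when $2\alpha+\beta\le 1$. For the distance in moduli space, the threshold is $\frac14\log t$ in genus two and $\frac12\log\log t$ in every higher genus.
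\end{abstract}
\maketitle

A \textbf{flat surface} is a closed Riemann surface $X$ of genus $g\ge2$ with a holomorphic 1-form $\omega$ of area one. Away from the set $\Sigma$ of zeros we have local coordinates in which $\omega=dx+i\,dy$. They define a flat metric and a unit speed \textbf{vertical flow}. An \textbf{ergodic measure} will mean an ergodic invariant probability measure of this flow on $X\setminus\Sigma$. A minimal vertical flow has at most $g$ of them \cite{Ka}.

Let $X_t$ be the flat surface with form $e^tdx+ie^{-t}dy$. We identify it with $X$ as a set. The \textbf{systole} $\delta_t$ is the flat length of the shortest essential closed curve on $X_t$. It is the smaller of $\delta^s_t$ and $\delta^{\ns}_t$, the lengths of the shortest separating and non-separating essential simple closed curves. We write $\dist$ for the Teichm\"uller distance $\frac12\log K$ in the moduli space of Riemann surfaces.

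Masur \cite{Ma1} proved that the vertical flow is uniquely ergodic unless $X_t$ diverges in moduli space. Cheung and Eskin \cite{CE} showed that a slow enough divergence is also harmless, and Trevi\~no found the following criterion.

\begin{thm}[\cite{Tr}]\label{thm:trevino}
If $\int_0^\infty\delta_t^2\,dt=\infty$, then the vertical flow is uniquely ergodic.
\end{thm}

By Masur's logarithmic law \cite{Ma2}, both $-\log\delta_t/\log t$ and $\dist(X,X_t)/\log t$ have upper limit $\frac12$ in almost every direction. Chaika and Trevi\~no asked what these laws say about a single direction.

\begin{thm*}[Chaika--Trevi\~no \cite{CT}]
If $\limsup -\log\delta_t/\log t=\frac12$, then the vertical flow is uniquely ergodic. On the other hand, there is a flat surface of genus two with non-ergodic vertical flow and $\limsup\dist(X,X_t)/\log t\le\frac12$.
\end{thm*}

Their criterion, like Theorem \ref{thm:trevino}, treats all short curves alike. Our first result is that separating curves matter only through the logarithm of their length, and it gives the exact trade-off between the two kinds of curves.

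\begin{main}\label{main:flat}
Let $g\ge2$, and let $M,N:[1,\infty)\to[2,\infty)$ be nondecreasing, with $\log M\le N$ and $N(t)=o(t)$. Consider the flat surfaces of genus $g$ which satisfy, for some $c,C>0$,
\begin{equation}\label{eq:bounds}
\delta_t^{\ns}\ge c\,M(t)^{-1/2}\quad\text{and}\quad\delta^s_t\ge e^{-CN(t)}\qquad\text{for all }t\ge1 .
\end{equation}
\begin{enumerate}
\item If $\displaystyle\int_1^\infty\frac{dt}{M(t)N(t)}=\infty$, then all of them have uniquely ergodic vertical flow.
\item If the integral converges, and $M(2t)/M(t)$ and $N(2t)/N(t)$ are bounded, then one of them has a minimal non-ergodic vertical flow with $g$ ergodic measures.
\end{enumerate}
\end{main}

\begin{cor}
Let $\alpha>0$ and $0<\beta<1$. In every genus, the bounds $\delta^{\ns}_t\ge ct^{-\alpha}$ and $\delta_t^s\ge\exp(-Ct^\beta)$ imply unique ergodicity if and only if $2\alpha+\beta\le1$. The bounds $\delta_t^{\ns}\ge ct^{-1/2}$ and $\delta^s_t\ge ct^{-C}$ imply it for every $C$.
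\end{cor}

Our second result concerns the distance in moduli space. McMullen asked whether a non-uniquely ergodic geodesic can diverge sublinearly. Cheung \cite{Ch} showed that it can, and the example of \cite{CT} lowered the rate to $\frac12\log t$. (Arbitrarily slow divergence is possible if one drops non-ergodicity \cite{Ch,We}.) We determine all possible rates.

\begin{main}\label{main:dist}
Let $2\le k\le g$, and let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing. There is a flat surface of genus $g$ with
\begin{equation}\label{eq:psi}
\dist(X,X_t)\le\psi(t)+O(1),
\end{equation}
whose vertical flow is minimal and has at least $k$ ergodic measures, if and only if
\begin{enumerate}
\item $\psi(t)\ge\frac12\log\log t-O(1)$ as $t\to\infty$, in the case $k<g$;
\item $\int_0^\infty e^{-4\psi(t)}\,dt<\infty$, in the case $k=g$.
\end{enumerate}
The surface can be chosen so that area is not ergodic.
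\end{main}

\begin{cor}
In genus two, $\dist(X,X_t)\le\frac14\log t+O(1)$ implies unique ergodicity, and the constant $\frac14$ cannot be increased. In every genus $g\ge3$ there is a minimal non-ergodic vertical flow with $\dist(X,X_t)\le\frac12\log\log t+O(1)$, while $\dist(X,X_t)-\frac12\log\log t\to-\infty$ implies unique ergodicity.
\end{cor}

We now describe the proofs. An invariant function gives a bounded nondecreasing function $E(t)$, a rescaled Hodge norm. Its use goes back to Forni \cite{Fo}, and it underlies \cite{Tr} and the refinement by Frankel \cite{Fr}. These works bound $E'(t)$ from the geometry of the single surface $X_t$, and such a bound is useless when a separating curve is very short. We bound the growth of $E$ over a whole interval instead (Proposition \ref{prop:window}). The point is that a trajectory which leaves through a separating curve must come back through the same curve. As long as $E$ hardly grows and no non-separating curve is short, this forces a certain return time to halve in every step of bounded length. That cannot go on for much longer than $\log(1/\delta_t)$.

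The examples of \S\ref{sec:examples} come from infinite products of Dehn twists in the style of Penner \cite{Pe}, carried out with the staircase moves of Delecroix and Ulcigrai \cite{DU}. Those with $g$ ergodic measures are slit tori, as in Veech \cite{Ve} and \cite{CT}. With one spare handle, large twists can be replaced by powers of partial pseudo-Anosov maps. Telpukhovskiy \cite{Te} used this idea to build a non-uniquely ergodic lamination with bounded annular projections on the seven-times punctured sphere.

\begin{rem}
Main Theorem \ref{main:flat} does not contain the criterion of \cite{CT}, which allows $\delta^{\ns}_t=t^{-1/2-o(1)}$ provided that $\delta_t^s$ obeys the same bound. Part (2) shows that in this range a polynomial bound on $\delta^s_t$ is not enough. We do not determine the optimal exponent for $\delta_t$ alone.
\end{rem}

By Main Theorem \ref{main:dist}, in genus $g\ge3$ the hyperbolic systole of a non-uniquely ergodic geodesic can stay above $c/\log t$, and this order is optimal.

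\begin{ques*}
What is the best constant $c$ in genus $g$?
\end{ques*}

\section{Thick and thin parts}

Unless we say otherwise, $c$ and $C$ denote positive constants which depend only on $g$, and $\|\cdot\|$ is the $L^2$ norm with respect to area. Vertical segments are assumed to avoid $\Sigma$. We write $\delta$ and $\delta^{\ns}$ for the systoles of $X$, and $\Mod X$ for the largest modulus of a flat cylinder in $X$. The core of a cylinder has nonzero holonomy, so it is non-separating and $\Mod X\le(\delta^{\ns})^{-2}$.

Let $\rho(x)$ be the distance from $x$ to $\Sigma$, and let $\iota(x)\le\rho(x)$ be the radius of the largest embedded Euclidean disc centered at $x$. Both functions are 1-Lipschitz. There are at most $2g-2$ zeros and their total angle is less than $P:=8\pi g$. Hence
\begin{equation}\label{eq:perimeter}
\operatorname{length}\{\rho=r\}\le Pr,\qquad\area\{\rho\le r\}\le Pr^2/2 .
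\end{equation}
The Voronoi decomposition of $X$ with respect to $\Sigma$ has boundedly many cells \cite{MS}. Call $r$ \emph{critical} if it is the value of $\rho$ at a vertex or at a local minimum along an edge. There is $B=B(g)$ with the following properties. There are at most $B$ critical values. For any other $r>0$, the set $\{\rho=r\}$ is the boundary of $\{\rho>r\}$ and consists of at most $B$ disjoint simple closed curves made of circular arcs. Between consecutive critical values these curves sweep out annuli.

For $x\notin\Sigma$, let $\varphi$ be the isometric immersion of the Euclidean disc of radius $\rho(x)$ with $\varphi(0)=x$. If $v\ne0$ and $\varphi(\xi+v)=\varphi(\xi)$ for one $\xi$, then this holds whenever both sides are defined, and we call $v$ a \emph{period} at $x$. Taking $\xi=-v/2$ shows that $|v|\ge2\iota(x)$ and that $x$ lies on a closed geodesic of length $|v|$. So if $\iota(x)<\rho(x)$, then $x$ lies in a cylinder of circumference $2\iota(x)$. It follows that
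\begin{equation}\label{eq:iota}
\iota\ge\min\{\rho,\delta^{\ns}/2\},\qquad\partial\{\iota>r\}\subset\{\rho=r\}.
\end{equation}
If $\iota(x)\le\rho(x)/10$, this cylinder has modulus greater than one. Maximal cylinders of modulus greater than one are disjoint, so there are at most $3g-3$ of them. Therefore
\begin{equation}\label{eq:thinarea}
\area\{\iota\le r\}\le C(1+\Mod X)\,r^2 .
\end{equation}

The first lemma is a variant of estimates in \cite{Tr,Fr}.

\begin{lem}\label{lem:osc}
Let $m$ be holomorphic on $X\setminus\Sigma$. On a connected subset $W$ of $\{\iota\ge r\}$, the oscillation of $\re m$ is at most $C\|\im m\|/r$.
\end{lem}

\begin{proof}
Let $s=2^jr$ with $j\ge0$, and let $x\in W$ satisfy $s\le\rho(x)<2s$. The periods at $x$ of length at most $s/5$ are collinear, since two independent ones would make $X$ a torus. They have length at least $2r$. So $\varphi$ has multiplicity at most $Cs/r$ on the disc of radius $s/10$. By the interior estimate for harmonic functions, the oscillation of $m$ on the ball of radius $s/20$ about $x$ is at most $Cs^{-1}(s/r)^{1/2}\|\im m\|$.

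Boundedly many such balls cover $W\cap\{s\le\rho<2s\}$. Indeed, give each point polar coordinates at a nearest zero. Two points whose angles differ by at most $1/100$ and whose radii differ by at most $s/100$ are within $s/20$ of each other. Since $\re m(W)$ is an interval, its length is at most $\sum_jC2^{-j/2}\|\im m\|/r$.
\end{proof}

\begin{lem}\label{lem:thin}
If $6gR<\delta^{\ns}$, then every closed curve in $\{\rho\le R\}$ is null-homologous, and every vertical segment in $\{\rho\le R\}$ has length at most $6gR$.
\end{lem}

\begin{proof}
Subdivide the curve finely and join each subdivision point to a nearest zero. The curve is then homologous to a closed chain of paths of length at most $3R$ between zeros. This chain is a sum of cycles of at most $2g-2$ paths. Each cycle is shorter than $\delta^{\ns}$, and so is null-homologous.

A vertical segment longer than $6gR$ contains $2g-1$ points spaced $3R$ apart. If it lies in $\{\rho\le R\}$, two of these points are within $R$ of the same zero. This gives a closed curve in $\{\rho\le R\}$ with nonzero vertical holonomy, which is impossible.
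\end{proof}

The next lemma is where separating curves are exploited. It says that a trajectory which goes fairly deep into the thick part many times has to go very deep. What matters is that the number $B+2$ does not depend on $R/r$.

\begin{lem}\label{lem:passage}
Let $6gR<\delta^{\ns}$, let $r<R$ be non-critical, and let $U$ be a union of components of $\{\rho>r\}$. Let $\sigma$ be a vertical segment with $\sigma\cap U\subset\{\rho\le R\}$. Then $\sigma\cap U\cap\{\rho>(P+1)r\}$ is covered by $B+2$ subsegments of length at most $6gR$.
\end{lem}

\begin{proof}
Call the components of $\sigma\cap U$ \emph{passages}. They have length at most $6gR$ by Lemma \ref{lem:thin}. All but at most two of them begin and end on $\partial U$. Call one of these \emph{long} if its length exceeds $Pr$, as it does if it meets $\{\rho>(P+1)r\}$. It suffices to show that no two long passages begin on the same boundary curve.

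Fix a component $W$ of $U$. Form a directed graph whose vertices are the boundary curves of $W$ and whose edges are the passages through $W$ that begin and end on them. The boundary curves are separating, by Lemma \ref{lem:thin}. Hence each passage through $W$ begins on the curve where the previous one ended. If two long passages begin on the same curve, the first lies in a closed directed walk, and so in a directed cycle without repeated vertices. Join the passages of this cycle by arcs of the boundary curves. By (\ref{eq:perimeter}) these arcs have total length at most $Pr$. We obtain a closed curve in $\{\rho\le R\}$ with positive vertical holonomy, contrary to Lemma \ref{lem:thin}.
\end{proof}

\section{A bound on return times}

We need a crude quantitative form of minimality. The proof looks for a gap among the return times, an idea taken from \cite[Proposition 1]{CT}.

\begin{prop}\label{prop:hit}
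There is $C$ with the following property. Let the vertical flow be minimal, let $N\ge1$, and suppose that $\delta_s\ge e^{-N}$ for $0\le s\le CN$. Let $J\subset X\setminus\Sigma$ be an embedded closed horizontal segment of length at least $e^{-N}$. Then every vertical segment of length $e^{CN}$ meets $J$.
\end{prop}

\begin{proof}
The first return map to $J$ divides $X$ into at most $q=4g$ rectangles with bases in $J$. Let $\Lambda=e^{AN}$, where $A=A(g)$ is so large that $(2q+2)\Lambda^{-1/2}<e^{-N}$. It suffices to show that all heights are at most $\Lambda^{q+2}$.

Suppose not. Then for some $\ell\in\{\Lambda,\dots,\Lambda^{q+1}\}$ no height lies in $(\ell,\Lambda\ell]$. Let $Y$ be the union of the closed rectangles of height greater than $\Lambda\ell$, and let $Z$ be the union of the others. The rectangles of $Y$ have total width at most $1/(\Lambda\ell)$. Thus $G=Y\cap Z$ is a graph of horizontal length at most $2/(\Lambda\ell)$ and vertical length at most $2q\ell$. At the time $s$ with $e^s=\ell\Lambda^{1/2}$, its total length is less than $e^{-N}$. So every cycle in $G$ is null-homotopic, and $G$ lies in a union $D$ of disjoint discs whose boundaries are as close to $G$ as we like. The complement of $D$ is connected and misses $G$. Hence $Y\subset D$ or $Z\subset D$.

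On each of the discs, $y=\int\im\omega$ is a single-valued harmonic function. By the maximum principle its oscillation is at most $2q\ell+1<\Lambda\ell$. This rules out $Y\subset D$. On the other hand $(q+1)/(\Lambda\ell)<|J|$, so some orbit passes through $q+1$ rectangles of $Z$ in succession. It visits one base twice. Closing it up along that base gives a closed curve in $Z$ with nonzero vertical holonomy, which rules out $Z\subset D$.
\end{proof}

\section{Growth of the Hodge norm}\label{sec:energy}

In this section the vertical flow is minimal and $f$ is a bounded real invariant function. The following lemma is a form of Forni's variational formula \cite{Fo}.

\begin{lem}\label{lem:energy}
There are a bounded nondecreasing function $E:[0,\infty)\to\mathbb R$ and holomorphic functions $m_t$ on $X_t\setminus\Sigma$ such that $u_t=\re m_t$ converges to $f$ in $L^2$, and
\begin{equation}\label{eq:energy}
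\|u_t-u_s\|^2\le E(t)-E(s)\quad(s\le t),\qquad\|\im m_t\|^2\le2\bigl(E(t)-E(t-1)\bigr)\quad(t\ge1).
\end{equation}
\end{lem}

\begin{proof}
For $\phi$ in the Sobolev space $H^1(X)$, set
$$Q_t(\phi)=\|f+\partial_x\phi\|^2+e^{4t}\|\partial_y\phi\|^2 .$$
Let $\phi_t$ be the minimizer with mean zero, and let $E(t)=Q_t(\phi_t)\le\|f\|^2$. The number $Q_t(\phi)$ is the squared norm on $X_t$ of the form $e^t(f\,dx+d\phi)$, which is closed because $f$ is invariant. For $\phi=\phi_t$ this form is also coclosed. By Weyl's lemma, $m_t=f+\partial_x\phi_t-ie^{2t}\partial_y\phi_t$ is holomorphic on $X_t\setminus\Sigma$. For $s\le t$, the minimality of $\phi_s$ gives $Q_s(\phi_t)\ge E(s)+\|u_t-u_s\|^2$. Also $E(t)=Q_s(\phi_t)+(1-e^{4(s-t)})\|\im m_t\|^2$. Together these prove (\ref{eq:energy}).

By (\ref{eq:energy}), $u_t$ converges in $L^2$, and clearly $\partial_y\phi_t\to0$. So $\phi_t$ converges in $H^1$ to some $\phi$ with $\partial_y\phi=0$. Locally $\phi$ is an $H^1$ function of $x$ alone. It is therefore continuous off $\Sigma$ and invariant, hence constant. Thus $u_t\to f$.
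\end{proof}

Now suppose that $k\ge2$ and that $f$ takes each of the values $1,\dots,k$ on a set of area at least $1/(g+1)$. Choose $t_*$ so that
\begin{equation}\label{eq:large}
\area\{|u_t-j|<\tfrac14\}\ge\frac1{2(g+1)}\qquad\text{for }t\ge t_*,\ 1\le j\le k .
\end{equation}
The following is the main estimate of the paper.

\begin{prop}\label{prop:window}
There are $c_0,C_0>0$, depending only on $g$, with the following property. Let $t\ge t_*$, $N\ge1$ and $e^{-N}\le d\le1$. If $\delta_s\ge e^{-N}$ and $\delta_s^{\ns}\ge d$ for all $s\in[t,t+C_0N]$, then
$$E(t+C_0N)-E(t)\ge c_0d^2 .$$
\end{prop}

\begin{proof}
We first fix constants $\gamma,\tau,\lambda,\kappa>0$, depending only on $g$, so that
$$\gamma=\frac1{12(2B+1)},\qquad(B+3)e^{-\tau}\le\frac12,\qquad2P\lambda^2<\frac1{2(g+1)},\qquad24g(B+2)\kappa<\lambda .$$
Let $t_n=t+1+n\tau$. We consider only those $n\ge0$ with $t_n\le t+C_0N$, and write $\rho_n$ and $u_n$ for the functions at time $t_n$. Put $R=\kappa d$, so that $6gR<d$ and $R<\lambda$. Choose $r\in[R/(4Pe^\tau),R/(2Pe^\tau)]$ which is non-critical at all the times $t_n$.

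Suppose that $E(t+C_0N)-E(t)\le\eta^2r^2$, where $\eta=\eta(g)$ is small. We will reach a contradiction when $C_0$ is large, and this proves the proposition. By (\ref{eq:iota}), (\ref{eq:energy}) and Lemma \ref{lem:osc}, we can choose $\eta$ so that:
\begin{itemize}
\item[(a)] the oscillation of $u_n$ on each component of $\{\rho_n>r\}$ is less than $\gamma/2$;
\item[(b)] for all $n,n'$, every set of area at least $r^2$ has a point where $|u_n-u_{n'}|<\gamma/2$.
\end{itemize}
Divide $[\frac54,\frac74]$ into $2B+1$ intervals of length $6\gamma$. The set $\{\rho_0>r\}$ has at most $B$ components, so by (a) its image under $u_0$ misses one of these intervals. Let $\theta$ be the midpoint of that interval. Define
$$S_n=\{\rho_n>R,\ u_n>\theta\},$$
and let $U_n$ be the union of the components of $\{\rho_n>r\}$ on which $u_n>\theta$ everywhere.

\smallskip
\emph{Step 1: $S_n\subset U_{n+1}\cap\{\rho_{n+1}>(P+1)r\}$.} Let $x\in S_n$. The disc of radius $Pr$ about $x$ in $X_{t_n}$ is embedded and lies in $\{\rho_n>r\}$. By (\ref{eq:perimeter}) it meets $\{\rho_0>r\}$ in a set of area at least $r^2$, and there $|u_0-\theta|\ge3\gamma$. By (a) and (b) we get $|u_n(x)-\theta|\ge2\gamma$, and so $u_n(x)\ge\theta+2\gamma$.

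Next, $\rho_{n+1}(x)>e^{-\tau}R\ge2Pr$. The disc of radius $r$ about $x$ in $X_{t_{n+1}}$ is embedded and lies in both $\{\rho_{n+1}>r\}$ and $\{\rho_n>r\}$. By (a) and (b) it contains a point where $u_{n+1}\ge\theta+\gamma$. Using (a) once more, $x\in U_{n+1}$.

\smallskip
\emph{Step 2: contraction.} Let $L_n$ be the supremum of the lengths, on $X_{t_n}$, of the vertical segments that miss $S_n$. Let $\sigma$ be a vertical segment that misses $S_{n+1}$. Then $\sigma\cap U_{n+1}\subset\{\rho_{n+1}\le R\}$. By Step 1 and Lemma \ref{lem:passage}, $\sigma\cap S_n$ is covered by $B+2$ segments of length at most $6gR$ on $X_{t_{n+1}}$. The rest of $\sigma$ consists of at most $B+3$ segments, each of length at most $e^{-\tau}L_n$. Hence $L_{n+1}\le6g(B+2)R+L_n/2$, and so
\begin{equation}\label{eq:contract}
L_n\le2^{-n}L_0+\lambda/2 .
\end{equation}

\emph{Step 3: bounds on $L_n$.} By (\ref{eq:perimeter}) and (\ref{eq:large}) there is a point with $\rho_n>2\lambda$ and $u_n<\frac54$. By (a), the vertical segment of length $\lambda$ starting there misses $S_n$. So $L_n\ge\lambda$. Similarly there is a point with $\rho_0>2\lambda$ and $u_0>\frac74$, and the horizontal segment of length $R$ starting there is embedded and lies in $S_0$. Since $R\ge\kappa e^{-N}$, Proposition \ref{prop:hit} applies to $X_{t_0}$ with $N+\log(1/\kappa)$ in place of $N$, provided $C_0$ is large. It gives $L_0\le e^{CN}$, with $C$ independent of $C_0$. For large $C_0$, the last admissible $n$ now violates (\ref{eq:contract}).
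\end{proof}

\section{Unique ergodicity}\label{sec:ue}

We recall two standard facts; see \cite{MT} for background. If the vertical flow is not minimal, there is a closed geodesic made of vertical saddle connections, and so $\delta_t=O(e^{-t})$. If it is minimal, each invariant measure is locally the product of $dy$ and a non-atomic transverse measure.

Suppose that the flow is minimal, with ergodic measures $\nu_1,\dots,\nu_k$, where $2\le k\le g$. Let $\nu=(\area+\nu_1+\dots+\nu_k)/(k+1)$. Replacing $dx$ by the transverse measure of $\nu$ gives a flat surface $X'$ with area measure $\nu$. It has the same zeros, the same horizontal and vertical foliations, and the same $dy$ as $X$. The identity map $X_t'\to X_t$ is $(g+1)$-Lipschitz, so the systoles of $X'_t$ are at least those of $X_t$ divided by $g+1$. Choose disjoint invariant sets $A_j$ with $\nu_j(A_j)=1$. Then \S\ref{sec:energy} applies to $X'$ and $f=\sum_jj\mathbf 1_{A_j}$.

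\begin{proof}[Proof of Main Theorem \ref{main:flat}(1)]
In this proof constants may depend on $X$. Since $\log M\le N$, the bounds (\ref{eq:bounds}) give $\delta_t\ge e^{-CN(t)}$. As $N(t)=o(t)$, the flow is minimal. Suppose that it is not uniquely ergodic, and pass to $X'$. For large $T$ we can apply Proposition \ref{prop:window} on at least $cT/N(2T)$ disjoint subintervals of $[T,2T]$, with $d=cM(2T)^{-1/2}$ and with $CN(2T)$ in place of $N$. Thus
$$E(2T)-E(T)\ge\frac{cT}{M(2T)N(2T)}\ge\frac c2\int_{2T}^{4T}\frac{dt}{M(t)N(t)} .$$
Sum over $T=2^j$. Since $E$ is bounded, the integral converges.
\end{proof}

\section{Extremal length and distance}\label{sec:geometry}

Here we prove that the conditions in Main Theorem \ref{main:dist} are necessary. Let $\mu(X)$ be the supremum of the moduli of essential annuli in $X$, that is, the reciprocal of the smallest extremal length of an essential simple closed curve. It is bounded below in terms of $g$, and it is comparable to the reciprocal of the hyperbolic systole \cite{Mk}. We use the known estimate
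\begin{equation}\label{eq:dist}
\dist(X,X_t)=\tfrac12\log\mu(X_t)+O(1),
\end{equation}
where the error depends only on $X$. The lower bound is the quasi-invariance of moduli. The upper bound follows from Minsky's product regions theorem \cite[Theorem 6.1]{Mi2}, by lengthening all the short curves at once.

The next lemma is essentially in \cite{Mi1,CRS}. We include a short proof.

\begin{lem}\label{lem:mu}
$\mu(X)\asymp1+\Mod X+\log^+(1/\delta)$, with constants depending only on $g$.
\end{lem}

\begin{proof}
An essential closed curve of flat length $\ell$ lies in $\{\iota\le\ell/2\}$. So it has length at least one in the conformal metric $|\omega|/\max\{\iota,\delta\}$, and $\mu(X)$ is at most the area of this metric. By (\ref{eq:perimeter}), the set $\{\iota>\rho/10\}$ contributes at most $C(1+\log^+(1/\delta))$. Every other regular point $x$ lies in one of at most $3g-3$ cylinders, whose circumference is $2\iota(x)$. These contribute at most $C\Mod X$.

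For the lower bound it remains to show that $\mu(X)\ge c\log(1/\delta)$ when $\delta$ is small. Let $r\in(\delta,r_0)$ be non-critical, where $r_0=r_0(g)$ is small. We claim that some component of $\{\rho=r\}$ is essential. Otherwise these curves bound discs of total area at most $Cr^2$, and the complement of the discs is connected. This complement cannot lie in $\{\rho\le r\}$, because $X$ has area one. So the discs contain $\{\rho<r\}$. But that set contains a shortest closed geodesic through a zero, and the claim follows.

Some interval $(r_1,r_2)\subset(\delta,r_0)$ without critical values has $\log(r_2/r_1)\ge\log(r_0/\delta)/(B+1)$. Its essential level curves sweep out an annulus, whose modulus is at least $\log(r_2/r_1)/P$ by (\ref{eq:perimeter}).
\end{proof}

The case $k=g$ is special because $g$ thick pieces use up all the homology.

\begin{lem}\label{lem:tori}
Let $r$ be non-critical. Suppose that $g$ distinct components of $\{\iota>r\}$ each contain a point where $\iota>2Pr$. Then $\delta^{\ns}\ge2r$.
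\end{lem}

\begin{proof}
Each such component $W$ contains an embedded square with horizontal and vertical sides of length $2Pr$. Almost every vertical trajectory leaving the top of the square returns to the bottom. The arcs up to the first return are disjoint, and $\partial W$ has length at most $Pr$ by (\ref{eq:perimeter}) and (\ref{eq:iota}). So one of these arcs stays in $W$. Close it up inside the square, and do the same with a horizontal arc. The two closed curves cross, and all their crossings have the same sign.

The $2g$ curves obtained in this way have a nondegenerate intersection matrix, so they form a basis of $H_1(X;\mathbb Q)$. A non-separating curve must meet one of them. It therefore passes through $\{\iota>r\}$ and has length at least $2r$.
\end{proof}

We also need to control cylinders after the change of measure in \S\ref{sec:ue}.

\begin{lem}\label{lem:transfer}
There is $C_1=C_1(g)$ such that the following holds for all large $t$ and all $K\ge1$. If $\mu(X_s)\le K$ for $0\le s\le t+C_1K$, then $\Mod X'_t\le K+3$.
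\end{lem}

\begin{proof}
Take a cylinder in $X'_t$ of modulus at least an integer $n\ge3$. Its circumference is at most one. Let its core have holonomy $(x',y)$ on $X'$ and $(x,y)$ on $X$. Then $0<|x|\le(g+1)e^{-t}$ and $|y|\le e^t$. Since $|x|+|y|\ge\delta_0$, we have $|y|>|x|$ for large $t$. Define $s>0$ by $e^s|x|=e^{-s}|y|$. If $s>t+C_1K$, then the core has length at most $2e^{-C_1K}$ on $X_{t+C_1K}$. For large $C_1$ this contradicts Lemma \ref{lem:mu}. So $\mu(X_s)\le K$.

The cylinder has area at least $2n|x'y|$. Its universal cover therefore contains a rectangle, with horizontal and vertical sides, whose diagonal runs through $n$ consecutive lifts of a point. This rectangle is bounded by leaves and contains no zeros, so it is also a flat rectangle for $X$. On $X_s$ it is a square, and the deck transformation translates it by $1/(n-1)$ of its diagonal. The lines parallel to the diagonal which meet the square in a segment longer than this translation project to closed geodesics. They fill a cylinder of modulus $n-2$. Hence $n-2\le K$.
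\end{proof}

\begin{proof}[Proof of necessity in Main Theorem \ref{main:dist}]
By (\ref{eq:psi}) and (\ref{eq:dist}) we have $\mu(X_t)\le K(t):=Ae^{2\psi(t)}$ for some $A\ge1$.

If the flow is not uniquely ergodic, then $\int\delta_t^2\,dt<\infty$ by Theorem \ref{thm:trevino}. So every interval $[0,T]$ contains a time with $\delta_t^2=O(1/T)$. Lemma \ref{lem:mu} gives $K(T)\ge c\log T$ for large $T$, which is (1). If the flow is not minimal, the same lemma gives $K(t)\ge ct$ for large $t$, so (2) holds in that case too.

Now let the flow be minimal with $g$ ergodic measures. We work on $X'$ with $f$ as in \S\ref{sec:ue}. Fix a large $T$, let $I_j$ be the interval $\{t\ge T:2^{j-1}\le K(t)<2^j\}$, and write $K=2^j$. Remove the final portion of length $C_1K$ from $I_j$, if $I_j$ is bounded. On what remains, $X'_t$ has systole at least $e^{-CK}$ and $\Mod X'_t\le K+3$, by Lemmas \ref{lem:mu} and \ref{lem:transfer}. We claim that, for suitable $C_2=C_2(g)$, the function $E$ grows by at least $c/K$ on each subinterval $I$ of length $C_2K$.

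By (\ref{eq:thinarea}) there is $d=cK^{-1/2}$ such that $\area\{\iota\le4Pd\}<1/(2g+2)$ on $X_t'$ for all $t\in I$. Suppose that $E$ grows by at most $\eta^2d^2$ on $I$, with $\eta=\eta(g)$ small. Let $[t-1,t]\subset I$ and take a non-critical $r\in[d,2d]$. By (\ref{eq:large}) there are points $x_1,\dots,x_g$ with $\iota(x_i)>2Pr$ and $|u_t(x_i)-i|<\frac14$. By (\ref{eq:energy}) and Lemma \ref{lem:osc}, they lie in distinct components of $\{\iota>r\}$. By Lemma \ref{lem:tori}, the non-separating systole of $X'_t$ is at least $d$. Proposition \ref{prop:window} now shows that $E$ grows by at least $c_0d^2$ on $I$. This proves the claim.

It follows that $E$ grows by at least $c\,4^{-j}|I_j|-C2^{-j}$ on $I_j$. Since $E$ is bounded, $\sum_j4^{-j}|I_j|<\infty$, which is (2).
\end{proof}

\section{Slowly degenerating non-ergodic surfaces}\label{sec:examples}

In this section constants may depend on the example. Let $N_n\ge2$ and $M_n\ge1$ be nondecreasing sequences of integers such that $N_{n+1}/N_n$, $M_{n+1}/M_n$ and $(\log M_n)/N_n$ are bounded. We will build a surface of \emph{type I} in each genus $g\ge2$ from both sequences, and a surface of \emph{type II} in each genus $g\ge3$ from $N_n$ alone.

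\begin{prop}\label{prop:examples}
These surfaces have minimal vertical flow. There are nondecreasing times $T_n\asymp N_1+\dots+N_n$ such that, for $t\in[T_n,T_{n+1}]$,
\begin{enumerate}
\item $\delta_t\ge e^{-CN_n}$;
\item $\delta_t^{\ns}\ge cM_n^{-1/2}$ for type I;
\item $\Mod X_t\le CN_n$ for type II.
\end{enumerate}
If $\sum1/M_n<\infty$, the surface of type I has $g$ disjoint invariant sets of positive area. If $\sum2^{-N_n}<\infty$, the surface of type II has $g-1$ such sets.
\end{prop}

\subsection{Staircases}
Consider a tree with a central vertex $\vz$ and $p$ identical legs. For type I we take $p=g$, and each leg is a path $\vz-\vb-\va$. For type II we take $p=g-1$, and each leg is a path $\vz-\vc-\vb-\va$. Give adjacent vertices opposite signs $\epsilon_v=\pm1$. Given \emph{widths} $w_v>0$ and \emph{heights} $h_v>0$, put $\zeta_v=\epsilon_vw_v+ih_v$.

To each edge $\{u,v\}$ associate the parallelogram spanned by $\zeta_u$ and $\zeta_v$. Order the edges at each vertex $v$ cyclically. Glue the upper side parallel to $\zeta_v$ of each of their parallelograms to the lower such side of the next. The result is a translation surface of area
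\begin{equation}\label{eq:area}
\sum_{\{u,v\}}(w_uh_v+w_vh_u).
\end{equation}
We treat all corners of the parallelograms as marked points, and allow saddle connections to end at them.

The parallelograms at $v$ form an annulus, the \emph{staircase} of $v$, with core curve $\gamma_v$. Two cores meet once if their vertices are adjacent, and are disjoint otherwise. The complement of the corners retracts onto their union. Since our graph is a tree, the cores generate the first homology of this complement. The genus is half the rank of their intersection matrix, and deleting a leaf together with its neighbor lowers the rank by two. So the genus is $p$ for type I and $p+1$ for type II, that is, $g$ in both cases. For type I the curves $\gamma_\va,\gamma_\vb$ of the $g$ legs form a basis of $H_1(X)$.

The universal cover of the staircase of $v$ is the region between a periodic broken line $Z$, with steps $\zeta_u$ for $u\sim v$, and its translate $Z+\zeta_v$.

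\begin{lem}\label{lem:cross}
A saddle connection with holonomy $(x,y)$ has nonzero algebraic intersection with some $\gamma_v$. For every such $v$ we have $|x|\ge w_v$ or $|y|\ge h_v$.
\end{lem}

\begin{proof}
The relative homology class of a saddle connection is nonzero, which gives the first statement. If the intersection with $\gamma_v$ is nonzero, some subsegment crosses the staircase. Its holonomy is $\pm(\zeta_v+\xi)$, where $\xi$ is the difference of two points of $Z$. The slopes of the steps of $Z$ have sign opposite to that of $\zeta_v$. So $\epsilon_v\re\xi\ge0$ or $\im\xi\ge0$, and the lemma follows.
\end{proof}

If $w_v>\sum_{u\sim v}w_u$, we can cut the staircase of $v$ along the vector $\zeta_v+\sum_{u\sim v}\zeta_u$ instead of $\zeta_v$. This \emph{move at $v$} presents the same surface, with the same gluing pattern and with
$$w_v\mapsto w_v-\sum_{u\sim v}w_u,\qquad h_v\mapsto h_v+\sum_{u\sim v}h_u .$$
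Each new side crosses each old side at most once.

We use the same widths and heights on all legs, and let a letter stand for the moves at all vertices with that name. The moves are performed in blocks, read from left to right. The $n$th block is
$$(\vb\va)^{N_n}\va^{M_n}\vz\quad\text{for type I},\qquad\vc\,(\vb\va)^{N_n}\vz\quad\text{for type II}.$$
All initial heights are equal to one. To find the initial widths, note that the old widths are obtained from the new ones by a nonnegative invertible matrix. An intersection of nested closed cones therefore contains a nonzero vector for which the widths stay nonnegative forever.

Write $w_v(n)$ and $h_v(n)$ for the values at the end of block $n$. Every letter occurs in every block, and the letters form a path with at most three edges. Hence
\begin{equation}\label{eq:spread}
\min_vw_v(n)\ge\max_vw_v(n+3),\qquad\min_vh_v(n+3)\ge\max_vh_v(n).
\end{equation}
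In particular the widths stay positive. Scaling them to make the area one, we obtain our surface $X$.

Let $H_n=\max_vh_v(n)$ and $T_n=\log H_n$. Before each move $\vb$ we have $h_\va\ge h_\vb$, so this move at least doubles $h_\vb$. A single letter multiplies the largest height by at most $p+2$, and $\va^{M_n}$ multiplies it by at most $M_n+1$. So $T_n\asymp N_1+\dots+N_n$ and $T_{n+1}-T_n\le CN_n$. By (\ref{eq:area}) and (\ref{eq:spread}) there is $D\ge1$ such that, for $n\ge D$,
\begin{equation}\label{eq:sizes}
H_{n-D}\le h_v(n)\le H_n,\qquad H_{n+D}^{-1}\le w_v(n)\le H_{n-D}^{-1},\qquad H_{n+D}\ge2H_n .
\end{equation}

Let $u$ be the letter adjacent to $\vz$, and let $u'$ be the next letter along the leg. Every block begins with $uu'$, and $h_{u'}\ge h_u$ at the end of every block. It follows that $h_u(n+1)\ge2h_u(n)$ and $w_u(n)\ge2w_u(n+1)$. Since $w_\vz(n)\to0$, we get
\begin{equation}\label{eq:center}
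h_\vz(n)=1+p\sum_{i=1}^nh_u(i)\le3p\,h_u(n),\qquad w_\vz(n)\le w_\vz(n-1)=p\sum_{i\ge n}w_u(i)\le2p\,w_u(n).
\end{equation}

\subsection{Proof of Proposition \ref{prop:examples}}
All heights tend to infinity, so by Lemma \ref{lem:cross} there is no vertical saddle connection. Hence the flow is minimal. In proving (1)--(3) we may assume that $n$ is large. Let $t\in[T_n,T_{n+1}]$.

\smallskip
\emph{Proof of (1).} By Lemma \ref{lem:cross} and (\ref{eq:sizes}), every saddle connection on $X_t$ has length at least $H_{n-D}/H_{n+D}\ge e^{-CN_n}$.

\smallskip
\emph{Proof of (2).} Consider a moment between two consecutive factors $\vb\va$ of the same block, and let $q$ be the value of $h_\vb$ at that moment. The preceding factor gives $h_\vb\le h_\va\le2h_\vb$. Let $w'_\vb$ be the value of $w_\vb$ after the next move. The next factor gives $w_\vb=w_\vb'+w_\va+w_\vz$ and $w_\va\ge w'_\vb$. By (\ref{eq:center}) we have $w_\vz\le2pw'_\vb$ and $h_\vz\le3ph_\vb$. Using (\ref{eq:area}), we conclude that $h_\va\asymp h_\vb=q$ and $w_\va\asymp w_\vb\asymp1/q$.

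A non-separating curve has nonzero algebraic intersection with some $\gamma_\va$ or $\gamma_\vb$. So does one of the saddle connections in a geodesic representative. By Lemma \ref{lem:cross},
$$\delta^{\ns}_t\ge c\min\{e^t/q,\ q/e^t\}.$$
By (\ref{eq:sizes}), $e^t$ lies between two consecutive values of $q$ coming from blocks $n+O(1)$. Their ratio is at most $CM_n$, so one of them gives (2).

\smallskip
\emph{Proof of (3).} The idea is that a wide cylinder forces many moves. Take a cylinder in $X_t$ of modulus at least one. Cutting along closed geodesics, we lose only a bounded factor in the modulus if we assume that it contains no corners. Let $(x,y)$ be the holonomy on $X$ of a saddle connection in its boundary. The circumference on $X_t$ is at most one, so $|x|\le H_n^{-1}$ and $|y|\le H_{n+1}$.

A bounded number of blocks after the $n$th, all heights exceed $H_{n+1}$. A bounded number of blocks before it, all widths exceed $H_n^{-1}$. Applying Lemma \ref{lem:cross} at these two moments gives $|x|\ge H_{n+O(1)}^{-1}$ and $|y|\ge H_{n-O(1)}$. By (\ref{eq:sizes}) there is therefore a constant $D'$ such that
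$$\frac{h_v(n-D')}{w_v(n-D')}\le\frac12\Bigl|\frac yx\Bigr|\quad\text{and}\quad\frac{h_v(n+D')}{w_v(n+D')}\ge2\Bigl|\frac yx\Bigr|\qquad\text{for all }v.$$

Measure angles at the time when the core has slope $\pm1$, say $+1$. At that time the modulus of the cylinder takes its largest value $m$. Define the \emph{twist} of a straight arc crossing the cylinder to be its displacement along the core divided by the circumference. It equals $m\cot\vartheta$, where $\vartheta\in(0,\pi)$ is the angle from the core to the arc. The twist is at most $-m/3$ for slopes of absolute value at most $\frac12$, and at least $m/3$ for slopes of absolute value at least $2$.

After each move, some side of a parallelogram contains an arc crossing the cylinder. Choose one such arc each time. Consecutive arcs are parallel or meet at most once, so their twists differ by at most two. There are at most $CN_n$ moves between the ends of blocks $n-D'$ and $n+D'$. Hence $m\le CN_n$.

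\smallskip
\emph{The invariant sets.} We use the area exchange argument of \cite{MS}. Let $\Omega_i(n)$ be the union of the parallelograms of the $i$th leg, including its edge at $\vz$, at the end of block $n$. It has area $1/p$. Only the move $\vz$ changes this set, and it does so inside the staircase of $\vz$. By (\ref{eq:center}), in block $n$ this staircase has area at most $Cw_u(n)h_u(n)$.

Put $\Lambda_n=M_n$ for type I and $\Lambda_n=2^{N_n-1}$ for type II. The form of the block gives $h_{u'}(n)\ge\Lambda_nh_u(n)$, and (\ref{eq:area}) gives $w_u(n)h_{u'}(n)\le1$. Thus
$$\area\bigl(\Omega_i(n)\,\triangle\,\Omega_i(n-1)\bigr)\le C/\Lambda_n .$$
If $\sum1/\Lambda_n<\infty$, the sets $\Omega_i(n)$ converge in measure to essentially disjoint sets $\Omega_i$ of area $1/p$. Flowing for time $s$ changes $\Omega_i(n)$ by a set of area at most $C|s|\max_vw_v(n)$, which tends to zero. So each $\Omega_i$ is invariant. \qed

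\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem \ref{main:flat}(2)]
Let $\tau_1=1$ and $\tau_{n+1}=\tau_n+N(\tau_n)$. Take the surface of type I with $N_n=\lceil N(\tau_n)\rceil$ and $M_n=\lceil M(\tau_n)\rceil$. The ratio $\tau_{n+1}/\tau_n$ is bounded, so these sequences are admissible, and $T_n\asymp\tau_n$. Proposition \ref{prop:examples} and the doubling hypothesis give (\ref{eq:bounds}). They also give $g$ invariant sets, and hence $g$ ergodic measures, because
\[
\sum_n\frac1{M_n}\le C\sum_n\int_{\tau_n}^{\tau_{n+1}}\frac{dt}{M(t)N(t)}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Main Theorem \ref{main:dist}]
For $k<g$, take the surface of type II with $N_n=\lceil2\log_2(n+1)\rceil$. Its flow is minimal and has $g-1$ disjoint invariant sets of positive area, hence at least $g-1$ ergodic measures. Since $T_n\ge cn$, Proposition \ref{prop:examples} and Lemma \ref{lem:mu} give $\mu(X_t)\le C\log t$ for $t\ge2$. By (\ref{eq:dist}), $\dist(X,X_t)\le\frac12\log\log t+O(1)$.

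For $k=g$, put $K=2e^{2\psi}$ and
$$M(t)=N(t)=\inf_{1\le s\le t}K(s)\,(t/s)^{2/3}.$$
This function is nondecreasing, lies between $2$ and $K(t)$, and satisfies $M(2t)\le2^{2/3}M(t)$. In particular it is $o(t)$. Moreover
$$\sum_{j\ge0}\frac{2^j}{M(2^j)^2}\le C\sum_{0\le i\le j}\frac{2^i}{K(2^i)^2}\,2^{-(j-i)/3}<\infty,$$
so $\int_1^\infty M^{-2}\,dt<\infty$. Take the surface given by Main Theorem \ref{main:flat}(2). It satisfies $\Mod X_t\le(\delta_t^{\ns})^{-2}\le CM(t)$ and $\log(1/\delta_t)\le CM(t)$. By Lemma \ref{lem:mu} we have $\mu(X_t)\le CK(t)$, and (\ref{eq:psi}) follows from (\ref{eq:dist}).
\end{proof}

\end{document}
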